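\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\car}{\curvearrowright}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\op}{\mathrm{op}}
\newcommand{\wc}{\subset_{\mathrm w}}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mcor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Primeness for actions of product groups]{Primeness for actions of product groups via bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Drimbe's theorem on the tensor product decompositions of $L^\infty(X)\rtimes\Gamma$, where $\Gamma$ is a product of icc hyperbolic, free product or wreath product groups. The proof is a computation with bimodules, and uses neither structure theorems for normalizers nor finite index inclusions. It also yields a stronger conclusion: the factor is prime unless the action is a direct product. Drimbe obtained this under the additional assumption of property (T).
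\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A II$_1$ factor is {\it prime} when it is not the tensor product of two II$_1$ factors. L. Ge proved that the free group factors are prime \cite{Ge96}, and N. Ozawa extended this to all icc hyperbolic groups \cite{Oz03}. The factor $L^\infty(X)\rtimes\Gamma$ is prime for every free ergodic probability measure preserving (pmp) action $\Gamma\car(X,\mu)$ of a non-elementary hyperbolic group \cite{Oz04}. There are analogous results for free products \cite{CH08}, wreath products \cite{CPS11} and groups with positive first $\ell^2$-Betti number \cite{Ho15}.

For a direct product of such groups the answer depends on the action, because product actions give tensor products. This case was studied by D. Drimbe in \cite{Dr19}. Later work has treated full factors \cite{IM19}, groups measure equivalent to products \cite{Dr22} and twisted group factors \cite{CN26}, but we know of no second proof of the main theorem of \cite{Dr19}.

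\subsection{Statement of the main results}
We work with the groups considered in \cite{Dr19}.

{\bf Class $\mathcal C$.} This class consists of the countable groups of the following three kinds:
\begin{enumerate}
\item non-amenable\footnote{Non-amenability is implicit in \cite{Dr19}, where it is used in the proof of Proposition 4.1. It cannot be dropped, as every free ergodic pmp action of an infinite amenable group gives the hyperfinite II$_1$ factor.} icc groups which are weakly amenable and bi-exact;
\item free products $\Sigma_1*\Sigma_2$ with $|\Sigma_1|\ge2$ and $|\Sigma_2|\ge3$;
\item wreath products $\Sigma_0\wr\Gamma_0$ with $\Sigma_0\ne\{e\}$ amenable and $\Gamma_0$ non-amenable.
\end{enumerate}

For $T\subset\{1,\dots,n\}$ we put $\Gamma_T=\prod_{j\in T}\Gamma_j$.

\begin{main}\label{A}
Let $\Gamma=\Gamma_1\times\dots\times\Gamma_n$, where $n\ge2$ and $\Gamma_1,\dots,\Gamma_n\in\mathcal C$, and let $\Gamma\car(X,\mu)$ be free, ergodic and pmp. Assume that $M=L^\infty(X)\rtimes\Gamma$ is the tensor product $P_1\bar\otimes P_2$ of two II$_1$ factors. Then $\{1,\dots,n\}$ has a partition into non-empty sets $T_1,T_2$ with the following properties.
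\begin{enumerate}
\item We have $L^\infty(X)=L^\infty(X)^{\Gamma_{T_1}}\vee L^\infty(X)^{\Gamma_{T_2}}$, and $\Gamma\car X$ is isomorphic to a product $\Gamma_{T_1}\times\Gamma_{T_2}\car X_1\times X_2$ of pmp actions $\Gamma_{T_i}\car X_i$.
\item If every $\Gamma_j$ has property (T), then for some $t>0$, some decomposition $M=P_1^t\bar\otimes P_2^{1/t}$ and some unitary $u\in M$,
$$
P_1^t=u\big(L^\infty(X)^{\Gamma_{T_2}}\rtimes\Gamma_{T_1}\big)u^*,\qquad P_2^{1/t}=u\big(L^\infty(X)^{\Gamma_{T_1}}\rtimes\Gamma_{T_2}\big)u^*.
$$
\end{enumerate}
\end{main}

This contains \cite[Theorem A]{Dr19}. There, part (1) is proved for property (T) groups, while for general groups in $\mathcal C$ the conclusion is the intertwining $L^\infty(X)\prec_M L^\infty(X)^{\Gamma_{T_1}}\vee L^\infty(X)^{\Gamma_{T_2}}$. Having equality, we can decide primeness for every action.

\begin{mcor}\label{B}
Let $\Gamma$ be as above and let $\Gamma\car(X,\mu)$ be free, ergodic and pmp. Then $L^\infty(X)\rtimes\Gamma$ fails to be prime if and only if the action is isomorphic to a product action $\Gamma_{T_1}\times\Gamma_{T_2}\car X_1\times X_2$, for a partition of $\{1,\dots,n\}$ into non-empty sets $T_1,T_2$.
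\end{mcor}

{\bf Comments on the proof of Theorem \ref{A}.}
Put $A=L^\infty(X)$. As in \cite{Dr19}, there are two tasks: to find a partition with $P_i\prec_M A\rtimes\Gamma_{T_i}$, and to deduce that the action splits. Instead of turning these intertwinings into homomorphisms between corners, we read them as isomorphisms of bimodules,
$$
L^2(\langle M,e_{A\rtimes\Gamma_{T_2}}\rangle)\cong\cL_1\otimes L^2(P_2),\qquad L^2(\langle M,e_{A\rtimes\Gamma_{T_1}}\rangle)\cong L^2(P_1)\otimes\cL_2.
$$
Tensoring them over $M$ gives $L^2(\langle M,e_A\rangle)\cong\cL_1\otimes\cL_2$. Comparing the endomorphism algebras of the two sides gives $A=A^{\Gamma_{T_1}}\vee A^{\Gamma_{T_2}}$. This replaces the finite index arguments of \cite{Dr19}, which rest on \cite{CKP14}.

The same computation, with weak containment in place of isomorphism, produces the partition. From each $\Gamma_j$ it requires only non-inner amenability and a weak dichotomy (Corollary \ref{dich}), and we prove both directly. Thus the theorems of Popa--Vaes \cite{PV12}, Vaes \cite{Va13} and Ioana--Popa--Vaes \cite{IPV10}, which enter \cite{Dr19} for the three kinds of groups, are not needed. No result of \cite{Dr19} is used.

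Several ingredients are adapted from earlier work. Lemma \ref{triv}(1) is a bimodule form of the splitting theorem of Ge and Kadison \cite{GK96}. The averaging in Lemma \ref{escape} goes back to \cite{Oz03,OP03}; see also \cite{BMO19} and \cite[Section 4]{IM19}. The use of amenability in Proposition \ref{transfer} is suggested by the proof of \cite[Proposition 4.1]{Dr19}, and the end of the proof of part (2) follows \cite{OP03} and \cite[Theorem 3.1]{Dr19}. The sources of Lemmas \ref{biexact}, \ref{cocycle} and \ref{inner} are indicated next to them.

\section{Preliminaries}

\subsection{Terminology}
Groups are countable and inclusions of von Neumann algebras are unital. For a subalgebra $B$ of a tracial von Neumann algebra $(M,\tau)$, we write $E_B$ for the trace preserving conditional expectation and $\langle M,e_B\rangle$ for the basic construction. If $M=B\rtimes G$, then $(u_g)_{g\in G}$ are the canonical unitaries, and for $F\subset G$ the orthogonal projection of $L^2(M)$ onto $\bigoplus_{g\in F}L^2(B)u_g$ is denoted by $p_F$. A representation of $G$ is {\it tempered} if it is weakly contained in the left regular representation $\lambda_G$.

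\subsection{Intertwining-by-bimodules}
We use S. Popa's criterion \cite[Theorem 2.1 and Corollary 2.3]{Po03} in the following form.

\begin{theorem}[\cite{Po03}]\label{popa}
For von Neumann subalgebras $P,B$ of a separable tracial von Neumann algebra $M$, the following conditions are equivalent, and are denoted by $P\prec_MB$.
\begin{enumerate}
\item There are projections $p\in P$, $q\in B$, a normal $*$-homomorphism $\theta:pPp\to qBq$ and a non-zero partial isometry $v\in qMp$ with $\theta(x)v=vx$ for $x\in pPp$.
\item $L^2(\langle M,e_B\rangle)$ has a non-zero $P$-central vector.
\item No sequence $w_k\in\mathcal U(P)$ satisfies $\|E_B(xw_ky)\|_2\to0$ for all $x,y\in M$.
\end{enumerate}
\end{theorem}

Two more facts are needed, for part (2) of Theorem \ref{A} only.
\begin{itemize}
\item[(I1)] If $P\prec_MB$, then $B'\cap M\prec_MP'\cap M$ \cite[Lemma 3.5]{Va08}.
\item[(I2)] Let $M=P_1\bar\otimes P_2$ and $N\subset M$, where $P_1,P_2,N$ are II$_1$ factors. If $N\prec_MP_1$ and $N'\cap M$ is a factor, then $uNu^*\subset P_1^s$ for some $u\in\mathcal U(M)$ and some decomposition $M=P_1^s\bar\otimes P_2^{1/s}$ \cite[Proposition 12]{OP03}.
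\end{itemize}

\subsection{Bimodules}
We refer to \cite{Po86,AD95} for the general theory. An $M$-bimodule $\cH$ is a Hilbert space with a representation of $M\odot M^{\op}$ that is normal in each variable. We write $\|z\|_\cH$ for the norm of $z\in M\odot M^{\op}$ on $\cH$, and $\End(\cH)$ for the commutant of the representation. {\it Weak containment} $\cH\wc\cH'$ means that $\|z\|_\cH\le\|z\|_{\cH'}$ for all $z$. It is preserved by the Connes tensor product $\otimes_M$ on either side. Over a II$_1$ factor, the Connes tensor product of non-zero bimodules is non-zero. If $B\subset M$ is amenable, then $L^2(\langle M,e_B\rangle)=L^2(M)\otimes_BL^2(M)$ is weakly contained in the coarse bimodule $L^2(M)\otimes L^2(M)$.

Let $M=B\rtimes G$. A unitary representation $\pi$ of $G$ on $K_\pi$ gives the $M$-bimodule
$$
\cH(\pi)=L^2(M)\otimes K_\pi,\qquad bu_g\cdot(\xi\otimes f)\cdot y=bu_g\xi y\otimes\pi(g)f.
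$$
It is generated by the vectors $1\otimes f$. The maps $1\otimes\delta_e\mapsto e_B$ and $(x\otimes f)\otimes_M\zeta\mapsto f\otimes x\zeta\in K_\pi\otimes\cH(\rho)$ give the usual identifications
\begin{equation}\label{rep}
\cH(\lambda_G)=L^2(\langle M,e_B\rangle),\qquad\cH(\pi)\otimes_M\cH(\rho)=\cH(\pi\otimes\rho).
\end{equation}
For $x=\sum_gx_gu_g$ and $y$ in $M$, the coefficient $\langle x(1\otimes f)y,1\otimes f\rangle$ equals $\sum_g\langle\pi(g)f,f\rangle\tau(x_gu_gy)$, where $\sum_g|\tau(x_gu_gy)|<\infty$. Hence $\cH(\pi)\wc\cH(\lambda_G)$ whenever $\pi$ is tempered. If $M=A\rtimes(G'\times G)=(A\rtimes G')\rtimes G$, we view representations of $G$ as representations of $G'\times G$. This does not change $\cH(\pi)$.

Now let $M=P\bar\otimes Q$ with $P,Q$ II$_1$ factors. For $P$-bimodules $\cK,\cK'$ and $Q$-bimodules $\cL,\cL'$ there is a natural identification of $M$-bimodules
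$$
(\cK\otimes\cL)\otimes_M(\cK'\otimes\cL')=(\cK\otimes_P\cK')\otimes(\cL\otimes_Q\cL').
$$
Call an $M$-bimodule {\it $P$-trivial} if it is isomorphic to some $L^2(P)\otimes\cL$, and {\it $Q$-trivial} if it is isomorphic to some $\cK\otimes L^2(Q)$. By the last formula, each of these classes is closed under $\otimes_M$, and
\begin{equation}\label{fuse}
(\cK\otimes L^2(Q))\otimes_M(L^2(P)\otimes\cL)=\cK\otimes\cL.
\end{equation}

\begin{lemma}\label{triv}
Let $M=P\bar\otimes Q$ with $P,Q$ II$_1$ factors.
\begin{enumerate}
\item An $M$-bimodule $\cH$ with a non-zero $P$-central vector has a non-zero $P$-trivial subbimodule. If in addition $\End(\cH)$ is a factor, then $\cH$ is $P$-trivial.
\item If $\cL\wc\cL'$ as $Q$-bimodules, then $L^2(P)\otimes\cL\wc L^2(P)\otimes\cL'$ as $M$-bimodules.
\end{enumerate}
\end{lemma}

{\it Proof.} (1) The $P$-central vectors form a $Q$-bimodule $\cL$. For $\xi,\zeta\in\cL$, the normal functional $x\mapsto\langle x\xi,\zeta\rangle$ on $P$ is tracial, so it equals $\langle\xi,\zeta\rangle\tau$. Therefore $x\otimes\xi\mapsto x\xi$ embeds the $M$-bimodule $L^2(P)\otimes\cL$ into $\cH$. The range is invariant under $\End(\cH)$, so the projection onto it is central in $\End(\cH)$.

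(2) By Arveson's theorem, there is a unital completely positive map $\mathbb B(\cL')\to\mathbb B(\cL)$ that carries the action of each element of $Q\odot Q^{\op}$ on $\cL'$ to its action on $\cL$. Apply it to the matrix entries with respect to an orthonormal basis of $L^2(P)$. This gives a unital completely positive map $\Theta:\mathbb B(L^2(P)\otimes\cL')\to\mathbb B(L^2(P)\otimes\cL)$. Elements of $M$ have entries in $Q$ and elements of $M^{\op}$ have entries in $Q^{\op}$, so $\Theta$ respects the actions of $M$ and of $M^{\op}$. These algebras then lie in the multiplicative domain, so $\Theta$ respects the action of $M\odot M^{\op}$. Since $\Theta$ is contractive, we are done.
\hfill$\blacksquare$

In Lemmas \ref{escape}--\ref{cocycle} and Corollary \ref{dich}, we assume that $M=B\rtimes G=P\bar\otimes Q$, where $G\car B$ is trace preserving and $P,Q$ are separable II$_1$ factors. We denote by
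$$
\psi(x\otimes y^{\op})=\tau(E_Q(x)y)
$$
the state on $M\odot M^{\op}$ given by the cyclic vector $e_Q$ of $L^2(\langle M,e_Q\rangle)$.

\begin{lemma}\label{escape}
If $P\nprec_MB$, then for all $z\in M\odot M^{\op}$ and all finite $F\subset G$,
$$
\|z\|_{L^2(\langle M,e_Q\rangle)}\le\|z(1-p_F)\|_{\mathbb B(L^2(M))}.
$$
\end{lemma}

{\it Proof.} Let $C$ be the right hand side. Fix $z_0\in M\odot M^{\op}$ and write $d=z_0^*(C^2-z^*z)z_0=\sum_lx_l\otimes y_l^{\op}$. We have to show that $\psi(d)\ge0$.

Take $w_k\in\mathcal U(P)$ with $\|E_B(xw_ky)\|_2\to0$ for all $x,y\in M$. For each $v\in\mathcal U(P)$ we have $\|p_Fz_0(vw_k)\|_2\to0$, and hence $\liminf_k\langle d(vw_k),vw_k\rangle\ge0$. Let $\varepsilon>0$. Since $Q=P'\cap M$, there are finitely many $v_i\in\mathcal U(P)$ and convex coefficients $c_i$ with $\|\sum_ic_iv_i^*x_lv_i-E_Q(x_l)\|_2\le\varepsilon$ for all $l$. As $w_k$ commutes with $Q$, the same estimate holds with $v_iw_k$ in place of $v_i$. Because $\langle d(v),v\rangle=\sum_l\tau(v^*x_lvy_l)$, we obtain
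$$
\psi(d)\ge\sum_ic_i\langle d(v_iw_k),v_iw_k\rangle-\varepsilon\sum_l\|y_l\|_2\quad\text{for all }k.
$$
Let $k\to\infty$ and then $\varepsilon\to0$.
\hfill$\blacksquare$

\subsection{Weakly amenable bi-exact groups}
If $G$ is bi-exact, there are unit vectors $\eta_g\in\ell^2(G)$, $g\in G$, such that
\begin{equation}\label{eta}
\lim_{g\to\infty}\|\eta_{sgt}-\lambda_G(s)\eta_g\|=0\quad\text{for all }s,t\in G.
\end{equation}
Indeed, take the square roots of the probability measures in \cite[Definition 15.1.2]{BO08}. Weak amenability means that there are finitely supported functions $\varphi_i\to1$ on $G$ (pointwise) whose multipliers $u_g\mapsto\varphi_i(g)u_g$ on $L(G)$ have completely bounded norms at most some constant $C$ \cite[Definition 12.3.1]{BO08}.

The next lemma is a form of relative solidity, which is usually deduced from \cite{PV12}; see \cite[Lemma 5.2]{KV15}. The proof is Ozawa's argument \cite{Oz03,Oz04}, with weak amenability in place of local reflexivity (compare \cite{Is16}).

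\begin{lemma}\label{biexact}
If $G$ is weakly amenable and bi-exact and $P\nprec_MB$, then $L^2(\langle M,e_Q\rangle)\wc\cH(\lambda_G)$.
\end{lemma}

{\it Proof.} Put $\cH=\cH(\lambda_G)$, and let $M_0$ be the linear span of the sets $Bu_g$. Define an isometry $V:L^2(M)\to\cH$ by $V\xi=\xi\otimes\eta_g$ for $\xi\in L^2(B)u_g$. If $z=bu_s\otimes(b'u_t)^{\op}$ and $\xi\in L^2(B)u_g$, then $z\xi\in L^2(B)u_{sgt}$ and
$$
(Vz-zV)\xi=z\xi\otimes(\eta_{sgt}-\lambda_G(s)\eta_g).
$$
These vectors are orthogonal for distinct $g$. By \eqref{eta} and linearity, $\|(Vz-zV)(1-p_F)\|\to0$ as $F$ increases to $G$, for all $z\in M_0\odot M_0^{\op}$. Lemma \ref{escape} now gives
\begin{equation}\label{alg}
|\psi(z)|\le\|z\|_\cH\quad\text{for all }z\in M_0\odot M_0^{\op}.
\end{equation}

Let $m_i:M\to M_0$ be the normal map with $m_i(bu_g)=\varphi_i(g)bu_g$. Then $\|m_i(x)-x\|_2\to0$ for $x\in M$. On $\cH$, the algebra $M\odot M^{\op}$ acts inside $\mathbb B(L^2(M))\bar\otimes L(G)$, and $m_i\otimes\mathrm{id}$ is obtained by applying the multiplier of $\varphi_i$ to the second leg. So $m_i\otimes\mathrm{id}$ has norm at most $C$ for $\|\cdot\|_\cH$. The same holds for $\mathrm{id}\otimes m_i^{\op}$. To see this, conjugate by the unitary $bu_g\otimes\delta_h\mapsto bu_g\otimes\delta_{h^{-1}g}$, after which $M$ acts on the first leg only and $(bu_t)^{\op}$ acts as $(bu_t)^{\op}\otimes u_t^{\op}$. Hence \eqref{alg} implies
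$$
|\psi(z)|=\lim_i|\psi((m_i\otimes m_i^{\op})(z))|\le C^2\|z\|_\cH\quad\text{for all }z\in M\odot M^{\op}.
$$
Thus $\psi$ extends to a state on the C$^*$-algebra generated by $M\odot M^{\op}$ on $\cH$. Its GNS representation is $L^2(\langle M,e_Q\rangle)$, and the lemma follows.
\hfill$\blacksquare$

\subsection{Free product and wreath product groups}
Each group $G\in\mathcal C$ of kind (2) or (3) has an unbounded $1$-cocycle $c$ into a tempered orthogonal representation.
\begin{itemize}
\item For $G=\Sigma_1*\Sigma_2$, let $c:G\to\ell^2_{\mathbb R}(G)$ be the cocycle with $c(a)=0$ for $a\in\Sigma_1$ and $c(b)=\delta_b-\delta_e$ for $b\in\Sigma_2$. If $a,b\ne e$, then $\|c((ab)^k)\|^2=2k$.
\item For $G=\Sigma_0^{(\Gamma_0)}\rtimes\Gamma_0$, let $G$ act on $\Gamma_0\times\Sigma_0$ by $xs\cdot(i,h)=(si,x_{si}h)$. The stabilizers lie in the amenable group $\Sigma_0^{(\Gamma_0)}$, so $\ell^2_{\mathbb R}(\Gamma_0\times\Sigma_0)$ is tempered. Put $D=\Gamma_0\times\{e\}$ and $c(g)=1_{gD}-1_D$. Then $\|c(xs)\|^2=2|\mathrm{supp}(x)|$.
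\end{itemize}

We recall the Gaussian deformation of such a cocycle (\cite{PS09,Si10}; see also \cite[Section 3]{Va10}). Let $G\car Y$ be the Gaussian action of the representation. There is an equivariant homomorphism $\omega$ from the real Hilbert space into $\mathcal U(L^\infty(Y))$ with $\tau(\omega(f))=e^{-\|f\|^2}$. The Koopman representation $\kappa$ on $L^2(Y)\ominus\mathbb C$ is the sum of the symmetric powers of positive degree of the complexified representation, so it is tempered. Put $\tilde M=(L^\infty(Y)\bar\otimes B)\rtimes G$, so that $L^2(\tilde M)\ominus L^2(M)=\cH(\kappa)$. Let $\alpha_t$ be the automorphism of $\tilde M$ which fixes $L^\infty(Y)\bar\otimes B$ and sends $u_g$ to $\omega(tc(g))u_g$. Then $\|\alpha_t(x)-x\|_2\to0$ as $t\to0$, for each $x$.

The next proof is Popa's spectral gap argument \cite{Po06}, in the spirit of \cite{Pe06,Va10,Ho15}.

\begin{lemma}\label{cocycle}
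If $\cH(\kappa)$ has no non-zero $P$-central vector, then it weakly contains an $M$-bimodule with a non-zero $Q$-central vector.
\end{lemma}

{\it Proof.} The hypothesis gives $P'\cap\tilde M\subset M$. For $x=\sum_gx_gu_g\in M$, put $d_t(x)=\alpha_t(x)-E_M(\alpha_t(x))$. Then
\begin{equation}\label{trans}
\|d_t(x)\|_2^2=\sum_g(1-e^{-2t^2\|c(g)\|^2})\|x_g\|_2^2\ge\sum_g(1-e^{-t^2\|c(g)\|^2})\|x_g\|_2^2=\tfrac12\|\alpha_t(x)-x\|_2^2.
\end{equation}

We claim that for every $t>0$ there is $w_t\in\mathcal U(P)$ with $\|\alpha_t(w_t)-w_t\|_2>1/3$. If not, let $v$ be the element of least $\|\cdot\|_2$-norm in the closed convex hull of $\{\alpha_t(w)w^*\mid w\in\mathcal U(P)\}$. Then $\|v\|\le1$, $\|v-1\|_2\le1/3$ and $\alpha_t(x)v=vx$ for $x\in P$. For $y\in Q$, the element $v^*\alpha_t(y)v$ commutes with $P$, so it lies in $M$. Hence $v^*\alpha_t(xy)v=xv^*\alpha_t(y)v\in M$, and so $v^*\alpha_t(M)v\subset M$. It follows that
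$$
\|d_t(u_g)\|_2\le\|\alpha_t(u_g)-v^*\alpha_t(u_g)v\|_2\le2/3\quad\text{for all }g\in G.
$$
Since $c$ is unbounded, this contradicts the first equality in \eqref{trans}.

The elements $\xi_t=d_t(w_t)\in\cH(\kappa)$ have operator norm at most $2$, and $\|\xi_t\|_2^2\ge1/18$ by \eqref{trans}. For $y\in Q$ we have
$$
\|[y,\xi_t]\|_2\le\|[y,\alpha_t(w_t)]\|_2\le2\|\alpha_t(y)-y\|_2\to0\quad\text{as }t\to0.
$$
So $\xi=(\xi_{1/k})_k$ is a non-zero element of a tracial ultrapower of $\tilde M$ which commutes with $Q$. For $z\in M\odot M^{\op}$, the norm $\|z\xi\|_2$ is the ultralimit of $\|z\xi_{1/k}\|_2$. Hence the $M$-bimodule generated by $\xi$ is weakly contained in $\cH(\kappa)$.
\hfill$\blacksquare$

\begin{corollary}\label{dich}
If $G\in\mathcal C$, then at least one of the following holds:
\begin{enumerate}
\item[(a)] $\cH(\pi)$ has a non-zero $P$-central vector, for some tempered representation $\pi$ of $G$;
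\item[(b)] $\cH(\lambda_G)$ weakly contains an $M$-bimodule with a non-zero $Q$-central vector.
\end{enumerate}
\end{corollary}

{\it Proof.} Let $G$ be of kind (1). If $P\prec_MB$, then (a) holds with $\pi=\lambda_G$. Otherwise Lemma \ref{biexact} gives (b), as $e_Q$ is $Q$-central. For the other two kinds, apply Lemma \ref{cocycle}.
\hfill$\blacksquare$

\subsection{Inner amenability}
The following is well known (see \cite{Ef75,CSU13}). We include the short argument.

\begin{lemma}\label{inner}
If $G$ is a finite product of groups in $\mathcal C$, then there is no conjugation invariant mean on $G\setminus\{e\}$. In particular, $G$ is icc.
\end{lemma}

{\it Proof.} Suppose that $m$ is such a mean. For some $j$, the invariant set of elements with non-trivial $j$-th coordinate has positive mass. Restricting to it and projecting to that coordinate, we may assume that $G\in\mathcal C$.

For kind (1), $m$ vanishes on finite sets because $G$ is icc. By \eqref{eta}, $f\mapsto\int\langle f\eta_g,\eta_g\rangle\,dm(g)$ is then a left invariant mean on $\ell^\infty(G)$, which is impossible.

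For kind (2), let $W$ be the set of reduced words that begin in $\Sigma_1$. The sets $bWb^{-1}$, $b\in\Sigma_2$, are disjoint, and $W\cup aWa^{-1}=G\setminus\{e\}$ for $a\in\Sigma_1\setminus\{e\}$. This gives the contradiction $3m(W)\le1\le2m(W)$.

For kind (3), the non-amenable group $\Gamma_0$ acts by conjugation on $G\setminus\Gamma_0$ with finite stabilizers. So $m$ is concentrated on $\Gamma_0$, and hence on $\Gamma_0\cap x\Gamma_0x^{-1}$ for every $x\in G$. This intersection is $\{e\}$ if $x\in\Sigma_0^{(\Gamma_0)}$ is supported at exactly one point.
\hfill$\blacksquare$

\section{From tensor decompositions to product actions}

In this section we show that the action splits once the two tensor factors have been located. The result strengthens the first assertion of \cite[Theorem 3.2]{Dr19}.

\begin{theorem}\label{split}
Let $\Gamma=G_1\times G_2$ with $G_1,G_2$ icc, let $\Gamma\overset{\sigma}{\car}(X,\mu)$ be free, ergodic and pmp, and put $A=L^\infty(X)$. Assume that $M=A\rtimes\Gamma=P_1\bar\otimes P_2$, for II$_1$ factors with $P_i\prec_MA\rtimes G_i$, $i=1,2$.

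Then $A=A_1\bar\otimes A_2$, where $A_1=A^{G_2}$ and $A_2=A^{G_1}$.
\end{theorem}

{\it Proof.} Let $\pi$ be a representation of $\Gamma$. The operators on $\cH(\pi)$ that commute with the right action form the algebra $M\bar\otimes\mathbb B(K_\pi)$. Since $A$ is maximal abelian in $M$, those that also commute with the left action of $A$ form $A\bar\otimes\mathbb B(K_\pi)$. Therefore
\begin{equation}\label{end}
\End(\cH(\pi))=(A\bar\otimes\mathbb B(K_\pi))^\Gamma,
\end{equation}
where $\Gamma$ acts by $\sigma\otimes\mathrm{Ad}\,\pi$.

Put $\cH_i=\cH(\lambda_{G_i})$. By \eqref{end}, $\End(\cH_i)=(A_i\bar\otimes\mathbb B(\ell^2(G_i)))^{G_i}$, which is the fixed point description of the crossed product $A_i\rtimes G_i$ \cite[Section X.1]{Ta03}. This is a factor, as $G_i$ is icc and acts ergodically on $A_i$. By assumption, $\cH_1=L^2(\langle M,e_{A\rtimes G_2}\rangle)$ has a non-zero $P_2$-central vector, and $\cH_2$ has a non-zero $P_1$-central vector. Lemma \ref{triv}(1) provides $P_i$-bimodules $\cL_i$ with $\cH_1\cong\cL_1\otimes L^2(P_2)$ and $\cH_2\cong L^2(P_1)\otimes\cL_2$. By \eqref{rep} and \eqref{fuse},
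$$
\cH(\lambda_\Gamma)=\cH_1\otimes_M\cH_2\cong\cL_1\otimes\cL_2.
$$
The commutation theorem for tensor products says that $\End(\cL_1\otimes\cL_2)=\End(\cL_1)\bar\otimes\End(\cL_2)$. As \eqref{fuse} is natural, it follows that $\End(\cH(\lambda_\Gamma))$ is generated by $\End(\cH_1)\otimes_M1$ and $1\otimes_M\End(\cH_2)$.

Write $\cH(\lambda_\Gamma)=L^2(M)\otimes\ell^2(G_1)\otimes\ell^2(G_2)$. By the formula defining \eqref{rep}, $1\otimes_M\End(\cH_2)$ is $\End(\cH_2)$ placed on the first and third legs. Likewise, $\End(\cH_1)\otimes_M1$ is $\End(\cH_1)$ placed on the first two legs, because its matrix entries lie in $A$, and $A$ acts on $\cH_2$ through $L^2(M)$ only. We conclude that
$$
\End(\cH(\lambda_\Gamma))\subset(A_1\vee A_2)\bar\otimes\mathbb B(\ell^2(\Gamma)).
$$
For any $a\in A$, the diagonal matrix $\sum_{g\in\Gamma}\sigma_g(a)\otimes e_{g,g}$ belongs to the left hand side by \eqref{end}. Its entry at $(e,e)$ is $a$, so $A=A_1\vee A_2$.

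Finally, if $a\in A_1$, then $E_{A_2}(a)$ is $\Gamma$-invariant and hence equals $\tau(a)$. So $A_1$ and $A_2$ are independent, and $A=A_1\bar\otimes A_2$.
\hfill$\blacksquare$

\section{Proofs of Theorem \ref{A} and Corollary \ref{B}}

Let $\Gamma\car(X,\mu)$ and $M$ be as in Theorem \ref{A}, and put $A=L^\infty(X)$. For each $j$ we have $M=B_j\rtimes\Gamma_j$, where $B_j=A\rtimes\Gamma_{\{1,\dots,n\}\setminus\{j\}}$. So conditions (a) and (b) of Corollary \ref{dich} make sense for $G=\Gamma_j$. The next result combines these conditions over all coordinates.

\begin{proposition}\label{transfer}
Let $M=P\bar\otimes Q$ with $P,Q$ II$_1$ factors, and let $\{1,\dots,n\}=S\sqcup T$, where $S$ or $T$ may be empty. Assume that $\Gamma_j$ satisfies (a) for $j\in S$ and (b) for $j\in T$.

Then the conjugation representation $\xi\mapsto u_g\xi u_g^*$ of $\Gamma_T$ on $L^2(\langle M,e_P\rangle)$ has almost invariant vectors, and $Q\prec_MA\rtimes\Gamma_S$.
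\end{proposition}

{\it Proof.} By Lemma \ref{triv}(1), for each $j\in S$ there is a non-zero $P$-trivial bimodule contained in $\cH(\pi_j)$, with $\pi_j$ a tempered representation of $\Gamma_j$. For each $j\in T$ there is a non-zero $Q$-trivial bimodule weakly contained in $\cH(\lambda_{\Gamma_j})$. Take the Connes tensor product of each of the two families, an empty product being $L^2(M)$. We obtain non-zero $\cK$ and $\cL$ with
$$
L^2(P)\otimes\cL\subset\cH(\pi),\qquad\cK\otimes L^2(Q)\wc\cH(\lambda_{\Gamma_T}),
$$
where $\pi=\bigotimes_{j\in S}\pi_j$ is a tempered representation of $\Gamma_S$. By \eqref{rep}, \eqref{fuse} and the amenability of $A$,
$$
\cK\otimes\cL\wc\cH(\lambda_{\Gamma_T}\otimes\pi)\wc\cH(\lambda_\Gamma)=L^2(\langle M,e_A\rangle)\wc L^2(M)\otimes L^2(M).
$$
Restricting to $Q$ gives $\cL\wc L^2(Q)\otimes L^2(Q)$. By Lemma \ref{triv}(2),
$$
L^2(P)\otimes\cL\wc L^2(P)\otimes L^2(Q)\otimes L^2(Q)=L^2(\langle M,e_P\rangle).
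$$
The vectors $1\otimes f$ generate $\cH(\pi)$ and commute with $u_g$ for $g\in\Gamma_T$. One of them has a non-zero projection onto the subbimodule $L^2(P)\otimes\cL$, and this projection is again invariant under conjugation by $\Gamma_T$. The first assertion follows.

Write $M=B\rtimes\Gamma_T$ with $B=A\rtimes\Gamma_S$, and suppose that $Q\nprec_MB$. Apply Lemma \ref{escape}, with $P$ and $Q$ exchanged and $F=\{e\}$, to linear combinations of the elements $u_g\otimes(u_g^*)^{\op}$, $g\in\Gamma_T$. It shows that the conjugation representation of $\Gamma_T$ on $L^2(M)\ominus L^2(B)$ weakly contains the one on $L^2(\langle M,e_P\rangle)$. So it has almost invariant unit vectors $\xi_k$. Any weak$^*$ cluster point of the probability measures $E\mapsto\|p_E\xi_k\|_2^2$ is a conjugation invariant mean on $\Gamma_T\setminus\{e\}$. This contradicts Lemma \ref{inner}.
\hfill$\blacksquare$

{\it Proof of Theorem \ref{A}.} Let $T_2$ be the set of all $j$ such that $\Gamma_j$ satisfies (a) with $P=P_1$. Let $T_1$ be its complement, and put $G_i=\Gamma_{T_i}$. By Corollary \ref{dich}, Proposition \ref{transfer} applies to $(P,Q,S,T)=(P_1,P_2,T_2,T_1)$. In particular, $P_2\prec_MA\rtimes G_2$.

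The proposition then also applies to $(P,Q,S,T)=(P_2,P_1,T_1,T_2)$. Indeed, for $j\in T_1$ we have $P_2\prec_MB_j$, which is (a) with $\pi=\lambda_{\Gamma_j}$. For $j\in T_2$, the definition of $T_2$ provides a bimodule $\cH(\pi_j)\wc\cH(\lambda_{\Gamma_j})$ with a non-zero $P_1$-central vector, which is (b). Altogether, for $i=1,2$,
\begin{equation}\label{both}
P_i\prec_MA\rtimes G_i,\quad\text{and $G_i$ has almost invariant vectors in }L^2(\langle M,e_{P_i}\rangle).
\end{equation}
Neither $T_i$ is empty, since no corner of a II$_1$ factor embeds into the abelian algebra $A$.

(1) The groups $G_i$ are icc by Lemma \ref{inner}. Theorem \ref{split} gives $A=A_1\bar\otimes A_2$, with $A_1=A^{G_2}$ and $A_2=A^{G_1}$. Writing $A_i=L^\infty(X_i)$ identifies $\Gamma\car X$ with $G_1\times G_2\car X_1\times X_2$.

(2) By (1), $M=M_1\bar\otimes M_2$, where $M_i=A_i\rtimes G_i$. Since $G_i$ is icc and acts ergodically on $A_i$, we have $L(G_i)'\cap M_i=\mathbb C$. Thus $L(G_1)'\cap M=M_2$ and $L(G_2)'\cap M=M_1$. Property (T) and \eqref{both} give a non-zero $L(G_i)$-central vector in $L^2(\langle M,e_{P_i}\rangle)$, that is, $L(G_i)\prec_MP_i$.

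By (I2), there is a decomposition $M=R_1\bar\otimes R_2$, unitarily conjugate to some $P_1^s\bar\otimes P_2^{1/s}$, such that $L(G_1)\subset R_1$. Taking relative commutants twice, we get $R_2\subset M_2$ and $R_1=M_1\bar\otimes D$, where $D=R_2'\cap M_2$ is a factor. Intertwining into a tensor factor is unaffected by amplification and unitary conjugacy, so $L(G_2)\prec_MR_2$. By (I1), $R_1\prec_MM_1$.

If $D$ were diffuse, it would contain unitaries $w_k$ tending weakly to $0$. As $D\subset M_2$, they would satisfy $\|E_{M_1}(xw_ky)\|_2\to0$ for all $x,y\in M$, contradicting $R_1\prec_MM_1$. Hence $D\cong\mathbb M_r(\mathbb C)$ for some $r\ge1$. Then $M_1=R_1^{1/r}$ and $M_2=D\bar\otimes R_2=R_2^r$, which proves (2) with $t=s/r$.
\hfill$\blacksquare$

{\it Proof of Corollary \ref{B}.} One implication is Theorem \ref{A}(1). Conversely, a product action gives $M=(L^\infty(X_1)\rtimes\Gamma_{T_1})\bar\otimes(L^\infty(X_2)\rtimes\Gamma_{T_2})$. Both algebras on the right are II$_1$ factors, since $M$ is a factor and the groups $\Gamma_{T_i}$ are infinite.
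\hfill$\blacksquare$

\end{document}
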